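\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ba}{\mathcal{B}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\veps}{\varepsilon}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\title[The cubic wave equation with slowly decaying data]{Optimal regularity for the planar cubic wave equation with slowly decaying data}
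\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For each $2<p<\infty$ we determine all $s$ for which the cubic wave equation on $\R^2$ is analytically locally well posed in the adapted Besov space $\Ba^s_{p,2,2}$, and in the Sobolev space $W^{s,p}$. Both scales require $s>\frac{3}{2p}-\frac12$. The only other condition is $s\geq 0$ in the adapted scale, and $s>0$ in the Sobolev scale. Solutions with data in an adapted space remain in that space, while on $L^p\times W^{-1,p}$ the solution map is discontinuous.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Setting}
This article concerns the Cauchy problem
\begin{equation}\label{eq:NLW}
\begin{cases}
\partial_t^2u=\Delta u\pm|u|^2u,\quad (t,x)\in\R\times\R^2,\\
u[0]=(f,g),
\end{cases}
\end{equation}
where $u[t]:=(u(t),\partial_tu(t))$. The plus sign is the focusing one. For $2<p<\infty$, the data are taken from one of the spaces
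\[
\bB^s_p:=\Ba^s_p\times\Ba^{s-1}_p,\qquad \bW^{s,p}:=W^{s,p}(\R^2)\times W^{s-1,p}(\R^2).
\]
Here $\Ba^s_p:=\Ba^s_{p,2,2}(\R^2)$ is the Besov space adapted to the half-wave group of Rozendaal and Schippa \cite{RS}. Its norm is recalled in Section \ref{sec:spaces}. Put
\[
L(f,g)(t):=\cos(t|D|)f+\frac{\sin(t|D|)}{|D|}g,\qquad
\I F(t):=\int_0^t\frac{\sin((t-t')|D|)}{|D|}F(t')\,dt',
\]
and $N_3(u_1,u_2,u_3):=\pm\I(u_1\overline{u_2}u_3)$. Then \eqref{eq:NLW} reads $u=L(f,g)+N_3(u,u,u)$. Its formal solution is $\sum_m A_m(f,g)$, where
\[
A_1:=L,\qquad A_m:=\sum_{m_1+m_2+m_3=m}N_3(A_{m_1},A_{m_2},A_{m_3})\quad(m>1).
\]
We call $(f,g)$ \emph{regular} if $f,g\in\bigcap_kH^k(\R^2)$. Regular data are dense in $\bB^s_p$ and in $\bW^{s,p}$.

\begin{definition}\label{def:lwp}
The problem \eqref{eq:NLW} is \emph{analytically locally well posed} in $\bX$ if for each $R>0$ there are a $T>0$ and a Banach space $S$, continuously embedded in $\mathcal D'((0,T)\times\R^2)$, such that
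\[
\sum_{m\geq1}\sup\big\{\|A_m(f,g)\|_S: (f,g)\text{ regular},\ \|(f,g)\|_{\bX}\leq R\big\}<\infty.
\]
\end{definition}

In this case the $A_m$ extend continuously to $\bX$, and $u=\sum_mA_m(f,g)$ is a power series in the data which converges uniformly on the ball of radius $R$. This is the conclusion of the scheme of Bejenaru and Tao \cite{BT} used in \cite{RS}. We leave $S$ free, so that the negative results below exclude every choice of solution space.

\subsection*{Earlier work}
For $p=2$, local well-posedness holds for $s>1/4$, by Lindblad and Sogge \cite{LS}. Rozendaal and Schippa approached the case $p>2$ through local smoothing. Their spaces are modelled on the Hardy spaces for Fourier integral operators \cite{Sm,HPR}, and on a dyadic annulus the $\Ba^0_p$ norm is equivalent to the right-hand side of the $\ell^2$-decoupling inequality of Bourgain and Demeter \cite{BD}. The main nonlinear result \cite[Theorem 1.2]{RS} is analytic local well-posedness, for $\veps>0$, in
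\begin{equation}\label{eq:RSspaces}
\bB^\veps_4+(\dot H^{3/8}\times\dot H^{-5/8})\quad\text{and}\quad
\bB^\veps_6+(\dot H^{1/2}\times\dot H^{-1/2}).
\end{equation}
Using the theorem of Guth, Wang and Zhang \cite{GWZ}, they also treat $\bW^{\veps,4}$ and $\bW^{1/6+\veps,6}$. For $p=10,14,\ldots$ their local results \cite[Section 5.3]{RS} require $s>\frac14+\frac3{2p}$ in the adapted scale and $s>\frac12+\frac1p$ in the Sobolev scale. The method was later applied on manifolds by Liu, Rozendaal, Song and Yan \cite{LRSY}, and in a related family of spaces by Hassell, Portal, Rozendaal and Yung \cite{HPRY}. As far as we know, the optimal range of $s$ has not been determined for any $p>2$.

\subsection*{Main results}
Write
\[
s_p:=\frac3{2p}-\frac12 .
\]
Thus $s_2=1/4$ is the exponent given by Lorentz invariance, and $s_3=0$. The following theorem holds for either sign in \eqref{eq:NLW}.

\begin{theorem}\label{thm:main}
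Let $2<p<\infty$ and $s\in\R$.
\begin{enumerate}
\item The problem \eqref{eq:NLW} is analytically locally well posed in $\bB^s_p$ if and only if
\[
s>s_p\quad\text{and}\quad s\geq0 .
\]
In this case one may take $S=\{u: u[\cdot]\in C([0,T],\bB^s_p)\}$.
\item The problem \eqref{eq:NLW} is analytically locally well posed in $\bW^{s,p}$ if and only if
\[
s>s_p\quad\text{and}\quad s>0 .
\]
\end{enumerate}
\end{theorem}

By \eqref{eq:embed} below, the spaces in \eqref{eq:RSspaces} are contained in $\bB^0_4$ and $\bB^0_6$. So Theorem \ref{thm:main} removes the $\veps$ from \cite[Theorem 1.2]{RS}, dispenses with the auxiliary Sobolev summand in the solution space, and covers every $p$. Uniqueness, and the sense in which the equation holds, are discussed in Remark \ref{rem:solution}.

For $p>3$ and $s=0$ the two scales behave differently. The first part of the next theorem shows that this difference does not depend on the requirement of analyticity. Fix $\varphi\in C_c^\infty(B(0,1))$ with $\int\varphi=1$.

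\begin{theorem}\label{thm:ill}
Let $2<p<\infty$, $0<T\leq1$ and $\veps>0$.
\begin{enumerate}
\item Let $\bX=\bW^{s,p}$ with $s\leq0$, or $\bX=\bB^s_p$ with $s<0$. There are real $f,g\in C_c^\infty(\R^2)$ with $\|(f,g)\|_{\bX}+\|f\|_{L^\infty}<\veps$ such that the smooth solution to \eqref{eq:NLW}, if it exists on $[0,T]$, satisfies
\[
\sup_{0\leq t\leq T}\Big|\int_{\R^2}u(t,x)\varphi(x)\,dx\Big|\geq\frac1{10}.
\]
\item Let $\bX\in\{\bW^{s,p},\bB^s_p\}$ with $s\leq s_p$. There are real $f,g\in C_c^\infty(\R^2)$ with $\|(f,g)\|_{\bX}<\veps$ for which the focusing equation has no smooth solution on $[0,T]$.
\end{enumerate}
\end{theorem}

In the defocusing case smooth solutions are global, so the proviso in (1) is then automatic.

For $s>0$, the positive part of Theorem \ref{thm:main} follows from known linear estimates, by iterating in $L^4_tL^r_x$ with $r>3$ and using finite speed of propagation. Most of the work lies in the three borderline cases.

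On $\bB^0_p$, decoupling loses $\veps$ derivatives and does not show that the cube of a free wave is integrable. We use resonance conditions and Lorentz rescaling to move this loss from the frequencies of the factors to the frequency of the product, where the Duhamel integral absorbs it. The solution is then a free wave plus a smoother remainder, as in the arguments of Bourgain \cite{Bo} and Da Prato--Debussche \cite{DPD} for random problems; see \cite{GKO} for the wave equation. Lossless subcritical decoupling has recently been announced for positively curved hypersurfaces \cite{LD}, but we use no result of that kind.

On $L^p\times W^{-1,p}$, we show that a bound for $A_3$ would imply a bound for a maximal average of free waves along light rays, and we disprove the latter by a martingale-like construction. This is related to the Kakeya-type obstructions to linear estimates found by Fefferman \cite{Fe} and Wolff (see the introduction of \cite{RS2}). A linear counterexample would not suffice here, since one has to exclude cancellation in the cube.

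For $s=s_p$ we use a nonnegative version of the Knapp example, whose ninth iterate diverges logarithmically. Lorentz concentration and positivity appear in counterexamples of Lindblad \cite{Li} and Lindblad--Sogge \cite{LS}. For ill-posedness in $L^2$-based spaces of negative order see \cite{CCT}.

\subsection*{Limitations}
Our results are local in time, and we do not improve the global results of \cite{RS}. For the defocusing equation with $0\leq s\leq s_p$, outside the cases in Theorem \ref{thm:ill}(1), we exclude analytic dependence on the data but not continuous dependence.

\subsection*{Organization}
Section \ref{sec:spaces} contains the function spaces and a localization lemma, and Section \ref{sec:linear} contains the linear estimates. Products of free waves are estimated in Section \ref{sec:product}. Sufficiency in Theorem \ref{thm:main} is proved in Section \ref{sec:lwp}. Necessity and Theorem \ref{thm:ill} are proved in Section \ref{sec:ill}.

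\subsection*{Notation}
We write $\Box=\partial_t^2-\Delta$, $\lb\xi\rb=(1+|\xi|^2)^{1/2}$, $\bH^\sigma=H^\sigma\times H^{\sigma-1}$ and
\[
\kappa(p):=\frac32\Big(\frac12-\frac1p\Big).
\]
Also $L^qL^r=L^q(\R,L^r(\R^2))$ and $L^q_TL^r=L^q([0,T],L^r(\R^2))$, and always $0<T\leq1$. Fix a real radial $\psi_0\in C_c^\infty(B(0,2))$ equal to $1$ on $B(0,1)$. Let $P_{\leq k}=\psi_0(2^{-k}D)$, $P_0=P_{\leq0}$, and $P_k=\psi_k(D)=P_{\leq k}-P_{\leq k-1}$ for $k\geq1$. The analogous multipliers in the time variable are $Q_{\leq k}$ and $Q_k$. A function is \emph{band-limited} if its spatial Fourier support is compact. Implicit constants may depend on all exponents, including $\veps$.

\section{Function spaces}\label{sec:spaces}

Here we recall what is needed from \cite{RS}, and we show how the adapted spaces behave under spatial cutoffs.

\subsection{Definitions and embeddings}
For $k\geq1$ let $\Theta_k$ be a maximal $2^{-k/2}$-separated subset of $\mathbb S^1$. Let $\psi_k=\sum_{\nu\in\Theta_k}\chi^k_\nu$ be the usual smooth angular decomposition, with
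\[
\supp\chi^k_\nu\subseteq\big\{\xi: 2^{k-1}\leq|\xi|\leq2^{k+1},\ \big|\xi/|\xi|-\nu\big|\leq2^{1-k/2}\big\}.
\]
For $k=0$ we use the single piece $\chi^0_\nu=\psi_0$. The kernel $K^k_\nu$ of $\chi^k_\nu(D)$ satisfies
\begin{equation}\label{eq:kernel}
|K^k_\nu(x)|\lesssim_M2^{3k/2}(1+2^k|x\cdot\nu|+2^{k/2}|x|)^{-M}.
\end{equation}
By \cite[Proposition 2.4]{RS}, the space $\Ba^s_p$ is given by the norm
\[
\|f\|_{\Ba^s_p}=\Big(\sum_{k\geq0}2^{2ks}\sum_{\nu\in\Theta_k}\|\chi^k_\nu(D)f\|_{L^p}^2\Big)^{1/2}.
\]
Different partitions give equivalent norms, so $\Ba^s_p$ is invariant under complex conjugation. Moreover $\Ba^s_2=H^s$, and $P_{\leq n}f\to f$ in $\Ba^s_p$ as $n\to\infty$. By \cite[Proposition 2.8]{RS},
\begin{equation}\label{eq:embed}
\Ba_p^{s+\kappa(r)-\kappa(p)}\subseteq\Ba^s_r\qquad(p\leq r).
\end{equation}
By \cite[Proposition 3.1]{RS}, for $k\geq1$ one has
\begin{equation}\label{eq:invariance}
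\|e^{it|D|}\chi^k_\nu(D)f\|_{L^p}\lesssim\lb t\rb^{1/2}\|\chi^k_\nu(D)f\|_{L^p}.
\end{equation}
The symbols $\cos(t|\xi|)$ and $\sin(t|\xi|)/|\xi|$ are smooth, so at low frequencies they are $L^p$ multipliers with polynomial growth in $t$. Hence, by density, $(f,g)\mapsto L(f,g)[\cdot]$ is bounded from $\bB^s_p$ to $C([0,1],\bB^s_p)$.

\subsection{Localization}

\begin{lemma}\label{lem:local}
Let $\zeta\in C_c^\infty(\R^2)$ and $\zeta_j:=\zeta(\cdot-j)$ for $j\in\Z^2$. Let $2\leq r\leq p<\infty$ and $s\in\R$. Then
\begin{equation}\label{eq:cut}
\sum_j\|\zeta_jf\|_{\Ba^s_r}^p\lesssim\|f\|^p_{\Ba^s_p},\qquad
\sum_j\|\zeta_jf\|_{W^{s,r}}^p\lesssim\|f\|^p_{W^{s,p}}.
\end{equation}
If $\sigma>s+1-2/p$, then
\begin{equation}\label{eq:glue}
\Big\|\sum_j\zeta_jh_j\Big\|_{\Ba^s_p}\lesssim\Big(\sum_j\|h_j\|_{H^\sigma}^p\Big)^{1/p}.
\end{equation}
\end{lemma}

\begin{proof}
The second inequality in \eqref{eq:cut} follows from the localization principle \cite[Section 2.4.7]{Tr} and the inclusion $W^{s,p}_{\mathrm{loc}}\subseteq W^{s,r}_{\mathrm{loc}}$.

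For the first, write $\zeta=\sum_{l\in\Z^2}\zeta^l$, where $\zeta^l$ has Fourier support in $B(l,1)$ and $|\zeta^l(x)|\lesssim_M\lb l\rb^{-M}\lb x\rb^{-M}$. For given $(k,\nu)$, only $O(\lb l\rb)$ of the sets $\supp\chi^{k'}_{\nu'}$ lie within distance $|l|+1$ of $\supp\chi^k_\nu$, and for these $2^{|k-k'|}\lesssim\lb l\rb$. By \eqref{eq:kernel} and Schur's test,
\[
\|\zeta^l(\cdot-j)f\|_{\Ba^s_r}\lesssim\lb l\rb^{|s|+1-M}\Big(\sum_{k,\nu}2^{2ks}\|\lb\cdot-j\rb^{-M}\chi^k_\nu(D)f\|_{L^r}^2\Big)^{1/2}.
\]
For large $M$, H\"older's inequality gives $\sum_j\|\lb\cdot-j\rb^{-M}h\|_{L^r}^p\lesssim\|h\|_{L^p}^p$. Now take the $\ell^p$ norm in $j$, apply Minkowski's inequality using $p\geq2$, and sum over $l$.

For \eqref{eq:glue}, fix $k$ and consider the map $(h_j)_j\mapsto(\chi^k_\nu(D)\sum_j\zeta_jh_j)_{\nu\in\Theta_k}$. From $\ell^2(H^\sigma)$ to $\ell^2(L^2)$ it has norm $O(2^{-k\sigma})$. From $\ell^\infty(H^\sigma)$ to $\ell^\infty(L^\infty)$ its norm is at most
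\[
\sup_{x,\nu}\sum_j\|\zeta_jK^k_\nu(x-\cdot)\|_{H^{-\sigma}}\lesssim2^{k(3/4-\sigma)}.
\]
Here we used Plancherel's theorem for $|j-x|\lesssim1$, and \eqref{eq:kernel} for the other $j$. Interpolate, and pass from $\ell^p$ to $\ell^2$ in $\nu$ at the cost $2^{\frac k4(1-\frac2p)}$. The resulting norm from $\ell^p(H^\sigma)$ to $\ell^2(L^p)$ is $O(2^{k(1-2/p-\sigma)})$, which is summable against $2^{ks}$.
\end{proof}

\section{Local smoothing and Strichartz estimates}\label{sec:linear}

This section puts the known linear estimates into the form required later.

\subsection{Local smoothing}
Fix a real $\theta\in\mathcal S(\R)$ with $\theta\geq1$ on $[0,1]$ and $\supp\widehat\theta\subseteq[-1,1]$. We use \cite[Theorem 1.2]{BD} in the following form. Suppose that functions $F_\nu$ have Fourier supports in boundedly overlapping sectors, of angular width $O(\delta^{1/2})$, of the $O(\delta)$-neighbourhood of a fixed compact part of the light cone in $\R^3\setminus\{0\}$. Then
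\begin{equation}\label{eq:BD}
\Big\|\sum_\nu F_\nu\Big\|_{L^6(\R^3)}\lesssim\delta^{-\veps}\Big(\sum_\nu\|F_\nu\|_{L^6(\R^3)}^2\Big)^{1/2}.
\end{equation}
It will be important that the loss depends on the number of adjacent sectors involved, and not on their frequency.

\begin{lemma}\label{lem:dec}
Let $2\leq r\leq6$, $\veps>0$, $k\geq1$ and $\Lambda\geq1$. If $E\subseteq\Theta_k$ lies in an arc of length at most $\Lambda2^{-k/2}$, then
\[
\Big\|\theta(t)\sum_{\nu\in E}e^{\pm it|D|}\chi^k_\nu(D)h\Big\|_{L^6L^r}\lesssim\Lambda^\veps\Big(\sum_{\nu\in E}\|\chi^k_\nu(D)h\|_{L^r}^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
We may assume that $k$ is large and that the sign is $+$. After splitting into $O(1)$ arcs and rotating, we may also assume that $\Lambda\leq2^{k/2}$ and that the arc is centred at $(1,0)$. Let $\tilde\chi_\nu$ be the sum of the $O(1)$ functions $\chi^{k'}_{\nu'}$ whose supports meet $\supp\chi^k_\nu$. It suffices to bound
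\[
(h_\nu)_{\nu\in E}\mapsto\sum_{\nu\in E}F_\nu,\qquad F_\nu:=\theta(t)e^{it|D|}\tilde\chi_\nu(D)h_\nu,
\]
from $\ell^2(L^r)$ to $L^6L^r$. For $r=2$ this follows from Plancherel's theorem, so by interpolation we may take $r=6$. On the Fourier support of $F_\nu$ one has $|\tau-|\xi||\leq1$. In the coordinates
\[
\eta_1=2^{-k}(\tau+\xi_1),\qquad\eta_2=2^{-k/2}\Lambda^{-1}\xi_2,\qquad\eta_3=\Lambda^{-2}(\tau-\xi_1),
\]
this support satisfies $\eta_1\eqsim1$, $|\eta_2|\lesssim1$ and $|\eta_1\eta_3-\eta_2^2|\lesssim\Lambda^{-2}$. The slope $\eta_2/\eta_1$ lies in an interval of length $O(\Lambda^{-1})$, and these intervals have bounded overlap. Hence \eqref{eq:BD} applies with $\delta=\Lambda^{-2}$. Finally, $\|F_\nu\|_{L^6(\R^3)}\lesssim\|h_\nu\|_{L^6}$ by \eqref{eq:invariance}.
\end{proof}

Taking $E=\Theta_k$, we obtain for $2\leq r\leq6$ and all $k\geq0$ that
\begin{equation}\label{eq:smoothB}
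\|\theta P_kL(f,g)\|_{L^6L^r}\lesssim2^{k(\veps-a)}\|(f,g)\|_{\bB^a_r}.
\end{equation}

Next, for $2\leq r<\infty$ define $q(r)\in(4,\infty]$ by $\frac2{q(r)}+\frac1r=\frac12$. The Strichartz estimates \cite{KT} state that, for $2\leq r,\rho<\infty$ and $k\geq1$,
\begin{equation}\label{eq:Str}
\begin{aligned}
\|e^{\pm it|D|}P_kh\|_{L^{q(r)}_TL^r}&\lesssim2^{k\kappa(r)}\|h\|_{L^2},\\
\Big\|\int_0^te^{\pm i(t-t')|D|}P_kF(t')\,dt'\Big\|_{L^{q(r)}_TL^r}&\lesssim2^{k(\kappa(r)+\kappa(\rho))}\|F\|_{L_T^{q(\rho)'}L^{\rho'}}.
\end{aligned}
\end{equation}
By \cite{GWZ}, the operator $e^{\pm it|D|}P_k:L^4\to L^4_1L^4$ has norm $O(2^{\veps k})$. Interpolate this with the bounds $L^2\to L^4_1L^2$ and $L^2\to L^4_1L^4$ from \eqref{eq:Str}. For $2\leq p\leq r\leq4$ this gives
\begin{equation}\label{eq:smoothW}
\|P_kL(f,g)\|_{L^4_1L^r}\lesssim2^{k(\veps-a)}\|(f,g)\|_{\bW^{a+\kappa(r)-\kappa(p),p}}.
\end{equation}

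\subsection{The Duhamel integral}
For $3<r\leq6$, set
\[
\gamma:=1-\frac3r>0,\qquad\sigma_r:=\kappa(r)+\gamma=\frac74-\frac9{2r}.
\]

\begin{lemma}\label{lem:Duh}
Let $3<r\leq6$, $k\geq0$ and $v=P_k\I(F+\partial_tG)$, with $G\in C^1([0,T],L^{r/3})$. Then
\begin{multline*}
T^{-1/12}2^{k\gamma}\|v\|_{L^4_TL^r}+\sup_{0\leq t\leq T}\|v[t]\|_{\bH^{\sigma_r}}\\
\lesssim\|F\|_{L^{4/3}_TL^{r/3}}+2^k\|G\|_{L^{4/3}_TL^{r/3}}+2^{k/2}\|G\|_{L^\infty_TL^{r/3}}.
\end{multline*}
\end{lemma}

\begin{proof}
By H\"older's inequality, $\|v\|_{L^4_TL^r}\leq T^{1/12}\|v\|_{L^6_TL^r}$. Integration by parts gives
\[
\I(\partial_tG)(t)=-\frac{\sin(t|D|)}{|D|}G(0)+\int_0^t\cos((t-t')|D|)G(t')\,dt'.
\]
For $k=0$ the claim now follows from Bernstein's inequality. Let $k\geq1$, and define $\rho\in[2,\infty)$ by $\rho'=r/3$. Then $\kappa(\rho)=1-\sigma_r$, $q(\rho)'<4/3$ and $q(r)\geq6$. The second estimate in \eqref{eq:Str}, with spatial exponents $r$ and $2$ on the left, therefore bounds all terms which contain a time integral.

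The remaining terms are the free wave with data $(0,-P_kG(0))$, and a term $P_kG(t)$ in $\partial_tv$. By \eqref{eq:Str} and Bernstein's inequality, they contribute at most a multiple of
\[
2^{k(\sigma_r-1)}\|P_kG\|_{L^\infty_TL^2}\lesssim2^{k(\sigma_r-2+6/r)}\|G\|_{L^\infty_TL^{r/3}}.
\]
This suffices, because $\sigma_r-2+\frac6r=\frac3{2r}-\frac14<\frac12$.
\end{proof}

\section{Product estimates}\label{sec:product}

We first treat products in which one factor has positive regularity, and then products of free waves with no regularity to spare.

\subsection{Paraproducts}
Write $[F]_{q,r;b}:=\sup_{k\geq0}2^{kb}\|P_kF\|_{L^q_TL^r}$.

\begin{lemma}\label{lem:para}
Let $\frac1q=\frac1{q_1}+\frac1{q_2}\leq1$, $\frac1r=\frac1{r_1}+\frac1{r_2}\leq1$ and $0<\veps<b$. For $\beta\in\{b,-\veps\}$ and band-limited $F_1,F_2$,
\[
[F_1F_2]_{q,r;\beta}\lesssim[F_1]_{q_1,r_1;\beta}\,[F_2]_{q_2,r_2;b}.
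\]
\end{lemma}

\begin{proof}
Normalize both factors on the right to be $1$. Then $P_k(P_iF_1\cdot P_jF_2)$ has norm $O(2^{-i\beta-jb})$. It vanishes unless $\max(i,j)\geq k-3$, which settles the case $\beta=b$. It also vanishes unless $i\leq k+3$ or $|i-j|\leq3$, which settles the case $\beta=-\veps$.
\end{proof}

\subsection{Products of free waves}

\begin{proposition}\label{prop:free}
Let $3<r\leq6$ and $0<\veps<1/2$. For $i=1,2,3$ let $w_i=L(f_i,g_i)$ be band-limited, with $\|(f_i,g_i)\|_{\bB^0_r}\leq1$. Then, for all $n\geq0$,
\begin{equation}\label{eq:bilinear}
\|P_n(w_1w_2)\|_{L^2_1L^{r/2}}\lesssim2^{\veps n}.
\end{equation}
Moreover, on $[0,1]\times\R^2$ one can write $P_{\leq n}(w_1w_2w_3)=F_n+\partial_tG_n$, where
\begin{equation}\label{eq:trilinear}
\|F_n\|_{L^2_1L^{r/3}}+2^n\|G_n\|_{L^2_1L^{r/3}}+2^{n/2}\|G_n\|_{L^\infty_1L^{r/3}}\lesssim2^{\veps n}.
\end{equation}
The constants do not depend on the Fourier supports of the $w_i$.
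\end{proposition}

\begin{proof}
It is enough to obtain the bounds with $2^{C\veps n}$ on the right, for all small $\veps$. Put $W_i:=\theta w_i$. For $\alpha=(k,\nu,\pm)$ with $k\geq1$ and $\nu\in\Theta_k$, set
\[
W_{i,\alpha}:=\tfrac12\theta(t)e^{\pm it|D|}\chi^k_\nu(D)\big(f_i\mp i|D|^{-1}g_i\big),\qquad k_\alpha:=k,\quad\omega_\alpha:=\pm\nu .
\]
Add one more index $\alpha$, with $W_{i,\alpha}:=P_0W_i$, $k_\alpha:=0$ and $\omega_\alpha\in\mathbb S^1$ arbitrary. Then $W_i=\sum_\alpha W_{i,\alpha}$ is a finite sum. The numbers
\[
c_{i,\alpha}:=\|\chi^k_\nu(D)f_i\|_{L^r}+2^{-k}\|\chi^k_\nu(D)g_i\|_{L^r}
\]
satisfy $\sum_\alpha c_{i,\alpha}^2\lesssim1$ and $\|W_{i,\alpha}\|_{L^6L^r}\lesssim c_{i,\alpha}$.

\emph{Step 1: two factors.} Expand $P_n(W_1W_2)=\sum_{\alpha,\alpha'}P_n(W_{1,\alpha}W_{2,\alpha'})$. By \eqref{eq:smoothB}, the terms with $k_\alpha,k_{\alpha'}\leq2n+10$ have a sum of norm $O(2^{C\veps n})$ in $L^3L^{r/2}$. Any other term vanishes unless $|k-k'|\leq3$ and $|\nu+\nu'|\lesssim2^{-k/2}$. Each index has $O(1)$ such partners, so these terms contribute $O(1)$ by the Cauchy--Schwarz inequality. This proves \eqref{eq:bilinear}.

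\emph{Step 2: resonant triples.} Let $\lambda:=2^n$ and $H:=W_1W_2W_3$. In this step and the next we show that
\begin{equation}\label{eq:spacetime}
\|Q_{\leq n}P_{\leq n}H\|_{L^2L^{r/3}}\lesssim\lambda^{C\veps}.
\end{equation}
Expand $H$ as a sum over $(\alpha_1,\alpha_2,\alpha_3)$, and write $k_i=k_{\alpha_i}$. Split this sum into six parts according to the order of the $k_i$, breaking ties in a fixed way. We treat $k_1\geq k_2\geq k_3$; the argument is unchanged if some of these inequalities are strict. By \eqref{eq:smoothB}, the terms with $k_1\leq n+10$ contribute $O(\lambda^{C\veps})$.

Suppose that $k_1>n+10$ and $Q_{\leq n}P_{\leq n}(W_{1,\alpha_1}W_{2,\alpha_2}W_{3,\alpha_3})\neq0$. Comparing spatial frequencies gives $k_2\geq k_1-3$. We claim that also
\begin{equation}\label{eq:angles}
|\omega_{\alpha_1}-\omega_{\alpha_i}|\leq C_0(\lambda2^{-k_i})^{1/2}\qquad(i=2,3)
\end{equation}
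for an absolute constant $C_0\geq2$. There are points in the space-time Fourier supports of the three factors whose sum is $O(\lambda)$. After moving each by $O(1)$, they become null vectors $\Xi_i=\rho_i(1,e_i)$ with $|e_i|=1$. If $k_i\geq1$, then $|\rho_i|\eqsim2^{k_i}$ and $|e_i-\omega_{\alpha_i}|\leq2^{1-k_i/2}$. If $k_3=0$, we take $\rho_3=0$, and \eqref{eq:angles} is trivial for $i=3$.

Let $\mathfrak q(\tau,\xi):=\tau^2-|\xi|^2$ and $\Xi_0:=\Xi_1+\Xi_2+\Xi_3=O(\lambda)$. For $\{i,j\}=\{2,3\}$, since $\mathfrak q(\Xi_j)=0$,
\[
|\rho_1\rho_i|\,|e_1-e_i|^2=|\mathfrak q(\Xi_1+\Xi_i)|=|\mathfrak q(\Xi_0-\Xi_j)|\lesssim\lambda^2+\lambda2^{k_j}\lesssim\lambda2^{k_1}.
\]
This proves \eqref{eq:angles}.

\emph{Step 3: summation.} For each $k_1>n+10$, partition $\mathbb S^1$ into arcs $I$ of length comparable to $(\lambda2^{-k_1})^{1/2}$. Let $W^I_{1,k_1}$ be the sum of the $W_{1,\alpha}$ with $k_\alpha=k_1$ and $\omega_\alpha\in I$. For $i=2,3$ and $k\leq k_1$, let $W^I_{i,k}$ be the sum of the $W_{i,\alpha}$ with
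\[
k_\alpha=k\quad\text{and}\quad\operatorname{dist}(\omega_\alpha,I)\leq C_0(\lambda2^{-k})^{1/2}.
\]
In each case let $c^I_{i,k}$ be the $\ell^2$ norm of the corresponding $c_{i,\alpha}$. Lemma \ref{lem:dec}, with $\Lambda\eqsim\lambda^{1/2}$ and for each sign separately, yields
\[
\|W^I_{i,k}\|_{L^6L^r}\lesssim\lambda^\veps c^I_{i,k}.
\]
By Step 2, the part of $Q_{\leq n}P_{\leq n}H$ under consideration equals
\begin{equation}\label{eq:regroup}
Q_{\leq n}P_{\leq n}\sum_{k_1>n+10}\ \sum_{k_2=k_1-3}^{k_1}\sum_IW^I_{1,k_1}W^I_{2,k_2}\sum_{k_3\leq k_2}W^I_{3,k_3}.
\end{equation}
Since $2\leq r<\infty$, the Littlewood--Paley inequality in $x$ and Minkowski's inequality give
\[
\Big\|\sum_{k_3\leq k_2}W^I_{3,k_3}\Big\|_{L^6L^r}\lesssim\Big(\sum_{k_3\leq k_2}\|W^I_{3,k_3}\|_{L^6L^r}^2\Big)^{1/2}\lesssim\lambda^\veps,
\]
uniformly in $k_1$, $k_2$ and $I$. Each index $\alpha$ occurs in $W^I_{1,k_1}$, or in $W^I_{2,k_2}$, for only $O(1)$ triples $(k_1,k_2,I)$. By the inequalities of H\"older and Cauchy--Schwarz, the $L^2L^{r/3}$ norm of \eqref{eq:regroup} is thus bounded by a multiple of
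\[
\lambda^{3\veps}\sum_{k_1,k_2,I}c^I_{1,k_1}c^I_{2,k_2}\lesssim\lambda^{3\veps}.
\]
This proves \eqref{eq:spacetime}.

\emph{Step 4: high time frequencies.} For $l\geq n+1$ we have $P_{\leq n}=P_{\leq n}P_{\leq l}$, so \eqref{eq:spacetime} gives $\|Q_{\leq l}P_{\leq n}H\|_{L^2L^{r/3}}\lesssim2^{C\veps l}$. Write $P_{\leq n}H=F+\partial_tG$, where
\[
F:=Q_{\leq n+1}P_{\leq n}H,\qquad G:=\sum_{l\geq n+2}\partial_t^{-1}Q_lP_{\leq n}H .
\]
By Young's inequality in $t$, the $l$-th summand of $G$ is $O(2^{(C\veps-1)l})$ in $L^2L^{r/3}$ and $O(2^{(C\veps-1/2)l})$ in $L^\infty L^{r/3}$. So $F$ and $G$ obey the required bounds. To remove the weight, choose $\beta\in C_c^\infty(\R)$ equal to $\theta^{-3}$ on $[0,1]$, and put $F_n:=\beta F-\beta'G$ and $G_n:=\beta G$.
\end{proof}

\section{Well-posedness for the cubic wave equation}\label{sec:lwp}

We now prove that the conditions in Theorem \ref{thm:main} are sufficient.

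\subsection{The iteration}
For $3<r\leq6$ and $b>0$, let $Z^b_T\subseteq L^4_TL^r$ be the Banach space with norm
\[
\|v\|_{Z^b_T}:=\sum_{k\geq0}2^{kb}\|P_kv\|_{L^4_TL^r}.
\]

\begin{proposition}\label{prop:iteration}
Let $3<r\leq6$. Let either $\bY=\bB^a_r$ with $a\geq0$, or $\bY=\bW^{a+\kappa(r)-\kappa(p),p}$ with $a>0$ and $2\leq p\leq r\leq4$. Let $\sigma<\sigma_r+a$. Then there are Banach spaces $S_T$ such that, uniformly in $0<T\leq1$, one has $\|L(f,g)\|_{S_T}\lesssim\|(f,g)\|_{\bY}$ and
\begin{equation}\label{eq:N3}
T^{-1/12}\|N_3(u_1,u_2,u_3)\|_{S_T}+\|N_3(u_1,u_2,u_3)[\cdot]\|_{C([0,T],\bH^\sigma)}\lesssim\prod_{i=1}^3\|u_i\|_{S_T}.
\end{equation}
Consequently, for $m\geq3$,
\begin{equation}\label{eq:Am}
T^{-1/12}\|A_m(f,g)\|_{S_T}+\|A_m(f,g)[\cdot]\|_{C([0,T],\bH^\sigma)}\leq C^mT^{(m-3)/24}\|(f,g)\|_{\bY}^m.
\end{equation}
\end{proposition}

\begin{proof}
The spaces $S_T$ defined below are invariant under complex conjugation, so we ignore the conjugate in $N_3$. They also satisfy $P_{\leq n}u\to u$ for each $u\in S_T$. It thus suffices to prove \eqref{eq:N3} for band-limited $u_i$ of norm $1$, and then to extend $N_3$ by continuity.

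\emph{The case $a>0$.} Choose $b\in(0,a)$ with $\sigma<\sigma_r+b$, and let $S_T:=Z^b_T$. The linear estimate follows from \eqref{eq:smoothB} or \eqref{eq:smoothW}. Lemma \ref{lem:para} gives $[u_1u_2u_3]_{4/3,r/3;b}\lesssim1$. By Lemma \ref{lem:Duh} with $G=0$, the function $v=\I(u_1u_2u_3)$ satisfies
\begin{equation}\label{eq:gain}
T^{-1/12}2^{k\gamma}\|P_kv\|_{L^4_TL^r}+\sup_{t}\|P_kv[t]\|_{\bH^{\sigma_r}}\lesssim2^{-kb}.
\end{equation}
Each $P_kv[\cdot]$ is continuous in time, so summation over $k$ proves \eqref{eq:N3}.

\emph{The case $a=0$.} Let $b:=\gamma/2$ and $S_T:=L(\bB^0_r)+Z^b_T$, with norm
\[
\|u\|_{S_T}:=\inf\big\{\|(f,g)\|_{\bB^0_r}+\|z\|_{Z^b_T}: u=L(f,g)+z\big\}.
\]
The linear estimate holds by definition. Fix $0<\veps<\min(b,\sigma_r-\sigma)$. Write $u_i=w_i+z_i$, where the free wave $w_i$ and the function $z_i\in Z^b_T$ have norms $O(1)$. After applying $P_{\leq n}$ with $n$ large, both are band-limited.

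By \eqref{eq:smoothB} and \eqref{eq:bilinear},
\[
[w_i]_{4,r;-\veps}+[w_iw_j]_{2,r/2;-\veps}\lesssim1.
\]
Every term in the expansion of $u_1u_2u_3-w_1w_2w_3$ contains at most two free waves. Multiplying in the factors $z_i$ one at a time with Lemma \ref{lem:para}, we obtain
\[
[u_1u_2u_3-w_1w_2w_3]_{4/3,r/3;-\veps}\lesssim1.
\]
For the last term, Proposition \ref{prop:free} gives $P_k\I(w_1w_2w_3)=P_k\I(F_{k+1}+\partial_tG_{k+1})$. Lemma \ref{lem:Duh} now yields \eqref{eq:gain} with $2^{\veps k}$ on the right-hand side. Since $b+\veps<\gamma$ and $\sigma+\veps<\sigma_r$, we can sum over $k$. This proves \eqref{eq:N3}, even with $Z^b_T$ in place of $S_T$ on the left.

Finally, $A_m$ vanishes for even $m$. For odd $m$ it is a sum of at most $C^m$ terms, each containing $m$ free waves and $(m-1)/2$ applications of $N_3$. This gives \eqref{eq:Am}.
\end{proof}

\subsection{Local well-posedness}

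\begin{proof}[Proof of sufficiency in Theorem \ref{thm:main}]
Let $\bX$ be the space of data. Put $r_0:=6$ in the adapted scale, and $r_0:=4$ in the Sobolev scale. Put $s':=s$ in the adapted scale, and $s':=-1$ in the Sobolev scale. In both cases $\bX\subseteq\bB^{s'}_p$, by \eqref{eq:kernel}, so $A_1[\cdot]$ is bounded from $\bX$ to $C([0,T],\bB^{s'}_p)$. We show that, for regular data and $m\geq3$,
\begin{equation}\label{eq:goal}
\|A_m(f,g)[\cdot]\|_{C([0,T],\bB^{s'}_p)}\leq C^mT^{(m-3)/24}\|(f,g)\|_{\bX}^m.
\end{equation}
The theorem then follows with $T=c\lb R\rb^{-24}$.

Suppose first that $p\leq r_0$. If $p>3$, let $r:=p$ and $a:=s$. If $p\leq3$, note that $s>s_p=\kappa(3)-\kappa(p)$, and choose $r\in(3,4]$ such that $a:=s-\kappa(r)+\kappa(p)>0$. By \eqref{eq:embed}, $\bX$ embeds into a space $\bY$ as in Proposition \ref{prop:iteration}. Since
\[
\sigma_r+a=s+\kappa(p)+\gamma,
\]
we may take $\sigma=s+\kappa(p)$. Then $\bH^\sigma\subseteq\bB^s_p$ by \eqref{eq:embed}, and \eqref{eq:Am} implies \eqref{eq:goal}.

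Now let $p>r_0$. Take $r:=r_0$ and $a:=s$, so that $\bY$ is $\bB^s_6$ or $\bW^{s,4}$. Since $\sigma_6=1$ and $\sigma_4>0$, there is a $\sigma$ with
\[
s'+1-2/p<\sigma<\sigma_r+s.
\]
Choose $\zeta,\tilde\zeta\in C_c^\infty(\R^2)$ such that $\sum_j\zeta_j=1$, and $\tilde\zeta=1$ within distance $2$ of $\supp\zeta$. By finite speed of propagation and induction on $m$,
\[
A_m(f,g)=\sum_j\zeta_jA_m(\tilde\zeta_jf,\tilde\zeta_jg)\quad\text{on }[0,1]\times\R^2.
\]
By \eqref{eq:glue} and \eqref{eq:Am}, the left-hand side of \eqref{eq:goal} is at most
\[
C^mT^{(m-3)/24}\Big(\sum_j\|(\tilde\zeta_jf,\tilde\zeta_jg)\|_{\bY}^{mp}\Big)^{1/p}.
\]
Now \eqref{eq:cut} gives \eqref{eq:goal}.
\end{proof}

\begin{remark}\label{rem:solution}
For $p\leq r_0$, the estimates of Proposition \ref{prop:iteration} show that $u=\sum_mA_m(f,g)$ is the unique solution of $u=L(f,g)+N_3(u,u,u)$ in a ball of $S_T$; see \cite[Theorem 3]{BT}. For $p>r_0$, the function $u$ agrees locally with such solutions. If the data are regular, then these solutions lie in some $Z^b_T$ with $b>0$. The gain of $\gamma$ derivatives in \eqref{eq:gain} then puts them in every $Z^b_T$, so they are smooth. Thus in all cases the solution map is the unique continuous extension of the classical one.

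If $s>0$, then $u\in L^4_TL^r_{\mathrm{loc}}$ with $r>3$, and \eqref{eq:NLW} holds in the sense of distributions. The solution is unique in this class. Indeed, Lemma \ref{lem:Duh} gives $\|\I F\|_{L^4_TL^r}\lesssim T^{1/12}\|F\|_{L^{4/3}_TL^{r/3}}$, and one applies this on short time intervals to the difference of two nonlinearities, restricted to a backward light cone. If $s=0$, then $N_3$ is understood through its continuous extension to $S_T$, and we do not claim that $|u|^3$ is locally integrable.
\end{remark}

\section{Ill-posedness}\label{sec:ill}

It remains to prove Theorem \ref{thm:ill} and the necessity in Theorem \ref{thm:main}. For the latter it suffices to find, for every $0<T\leq1$, an $m$ and a $\Phi\in C_c^\infty((0,T)\times\R^2)$ such that
\begin{equation}\label{eq:unbounded}
\sup\Big\{\Big|\iint A_m(f,g)\,\Box\Phi\,dx\,dt\Big|: f,g\in C_c^\infty(\R^2),\ \|(f,g)\|_{\bX}\leq1\Big\}=\infty .
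\end{equation}
Throughout, $\zeta\in C_c^\infty(\R^2)$ is real and equals $1$ near $\overline{B(0,10)}$, and
\[
\Gamma:=\{(t,x):0\leq t\leq T,\ |x|\leq10-t\}.
\]
If $w$ is a smooth free wave, then $L(\zeta w[0])=w$ on $\Gamma$.

\subsection{A periodic model}
Let $\E$ denote the mean over $\T^2=(\R/2\pi\Z)^2$. For real $F\in C^\infty(\T^2)$, define the real function
\[
F^\sharp(t,y):=\sum_{n\in\Z^2,\ n_1\neq0}\widehat F(n)\exp\Big(in\cdot y-it\frac{n_2^2}{2n_1}\Big).
\]
This evolution describes waves whose directions are almost parallel. Call $F$ \emph{admissible} if it is a real trigonometric polynomial with $\widehat F(n)=0$ whenever $n_1=0$. Fix a real $\phi\in C_c^\infty((0,T))$ with $\int\phi=1$.

\begin{proposition}\label{prop:model}
The quantity $\int\phi(t)\,\E[F^\sharp(t)^3]\,dt$ is unbounded on the set of admissible $F$ with $\|F\|_{L^\infty}\leq1$.
\end{proposition}

\begin{proof}
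Suppose that it is bounded. Removing the modes with $n_1=0$ at most doubles the supremum norm, and the Fourier series of a smooth function converges absolutely. By polarization there is therefore a $C_1$ such that
\begin{equation}\label{eq:polar}
\Big|\int\phi(t)\,\E\big[G^\sharp(t)^2F^\sharp(t)\big]\,dt\Big|\leq C_1
\end{equation}
for all real $F,G\in C^\infty(\T^2)$ with $|F|,|G|\leq1$.

For $v\in[-1,1]$ put $e(v):=(-v^2/2,v)$, and define the ray averages
\[
XF(y,v):=\int\phi(t)F^\sharp(t,y+te(v))\,dt,\qquad\M F(y):=\max_{|v|\leq1}XF(y,v).
\]
We will show that \eqref{eq:polar} bounds $\E[\M F]$ for $|F|\leq1$, and then that no such bound holds.

\emph{Step 1: oscillating perturbations.} Let $v$ be rational and let $a\in C^\infty(\T^2)$ be real. Put $G_N(y):=a(y)\cos(N(y_1+vy_2))$, where $N\to\infty$ through integers with $Nv\in\Z$. For fixed $n\in\Z^2$,
\[
\frac{(Nv+n_2)^2}{2(N+n_1)}=\frac{Nv^2}2+n\cdot e(v)+o(1).
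\]
By dominated convergence in the Fourier series of $a$,
\begin{equation}\label{eq:WKB}
G_N^\sharp(t,y)=a(y-te(v))\cos\big(N(y_1+vy_2-tv^2/2)\big)+o(1)
\end{equation}
uniformly on $[0,T]\times\T^2$. At the point $(t,y+te(v'))$, the phase in \eqref{eq:WKB} equals $N(y_1+vy_2-t(v-v')^2/2)$. Hence, uniformly in $y$,
\begin{equation}\label{eq:rays}
XG_N(y,v)=G_N(y)+o(1),\qquad XG_N(y,v')=o(1)\quad\text{for fixed }v'\neq v .
\end{equation}

Now fix a real smooth $F$ with $|F|\leq1$, and let $\eta>0$. Since $XF$ is uniformly continuous, we can partition $\T^2$ into finitely many squares $R_i$ and choose rationals $v_i,v_i'\in[-1,1]$, all distinct, such that
\[
\min\big(XF(y,v_i),XF(y,v_i')\big)\geq\M F(y)-\eta\qquad(y\in R_i).
\]
Choose smooth $0\leq a_i\leq1$, supported in the interior of $R_i$, with $\sum_i\E[a_i^2]\geq1-\eta$. For $N$ a multiple of all the denominators, set
\[
H_N(y):=\sum_ia_i(y)\cos(N(y_1+v_iy_2)),
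\]
so that $|H_N|\leq1$.

\emph{Step 2: an upper bound.} By \eqref{eq:WKB} and the Riemann--Lebesgue lemma, and because the $v_i$ are distinct,
\[
\lim_{N\to\infty}\int\phi(t)\,\E\big[H_N^\sharp(t)^2F^\sharp(t)\big]\,dt=\frac12\sum_i\E\big[a_i^2\,XF(\cdot,v_i)\big].
\]
As $\eta\to0$, the right-hand side tends to $\frac12\E[\M F]$. So \eqref{eq:polar} implies
\begin{equation}\label{eq:maximal}
\E[\M F]\leq2C_1\quad\text{whenever }|F|\leq1 .
\end{equation}

\emph{Step 3: an increment.} Suppose in addition that $\E[F^2]\leq1/2$, and let $0<c\leq1/2$. Put
\[
\tilde F:=F+c(1-F^2)H_N .
\]
Then $|\tilde F|\leq|F|+\frac12(1-F^2)\leq1$. At $y\in R_i$, use the direction $v_i$ if $H_N(y)\geq0$, and the direction $v_i'$ otherwise. By \eqref{eq:rays},
\[
\M\tilde F\geq\M F-\eta+c(1-F^2)\max(H_N,0)-o(1).
\]
The function $\max(\cos,0)$ has mean $1/\pi$, and $\E[(1-F^2)\sum_ia_i]\geq\frac12-\eta$. Moreover, $H_N\to0$ weakly and $\E[H_N^2]\leq\frac12+o(1)$. Taking first $\eta$ small and then $N$ large, we obtain
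\[
\E[\M\tilde F]\geq\E[\M F]+\frac c8,\qquad\E[\tilde F^2]\leq\E[F^2]+c^2 .
\]

Given an integer $J\geq2$, take $c=(2J)^{-1/2}$. Starting from $F=0$, we can apply Step 3 $J$ times. The result is a function with $|F|\leq1$ and $\E[\M F]\geq\frac18(J/2)^{1/2}$. For large $J$ this contradicts \eqref{eq:maximal}.
\end{proof}

\subsection{Data without positive regularity}

\begin{proposition}\label{prop:zero}
Let $\bX$ be as in Theorem \ref{thm:ill}(1). Then \eqref{eq:unbounded} holds with $m=3$, and so does the conclusion of Theorem \ref{thm:ill}(1).
\end{proposition}

\begin{proof}
\emph{The data.} Let $F$ be admissible. For $n_1\neq0$ put
\[
\tau_N(n):=\sgn(n_1)\big(N^4n_1^2+N^2n_2^2\big)^{1/2}=N^2n_1+\frac{n_2^2}{2n_1}+O_n(N^{-2}).
\]
Then
\[
w_N(t,x):=\sum_n\widehat F(n)\exp\big(i(N^2n_1x_1+Nn_2x_2-t\tau_N(n))\big)
\]
is a real free wave. Uniformly on $[0,T]\times\R^2$, as $N\to\infty$,
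\begin{equation}\label{eq:parax}
w_N(t,x)=F^\sharp\big(t,N^2(x_1-t),Nx_2\big)+o(1).
\end{equation}
Let $(f_N,g_N):=\zeta w_N[0]$. We claim that
\begin{equation}\label{eq:datanorm}
\limsup_{N\to\infty}\big(\|(f_N,g_N)\|_{\bX}+\|f_N\|_{L^\infty}\big)\lesssim\|F\|_{L^\infty},
\end{equation}
with a constant independent of $F$. Clearly $|w_N(0)|\leq\|F\|_{L^\infty}$. Since $\tau_N(n)/(N^2n_1)\to1$, we have $\partial_tw_N(0)=-\partial_{x_1}h_N$ with $h_N=w_N(0)+o(1)$ uniformly. This proves \eqref{eq:datanorm} for $\bW^{0,p}$, and hence for $\bW^{s,p}$ with $s\leq0$.

For the adapted scale, use $\zeta=\sum_l\zeta^l$ from the proof of Lemma \ref{lem:local}. A ball of radius $1$ meets only $O(1)$ of the sets $\supp\chi^k_\nu$, so $\|\zeta e^{i\xi\cdot x}\|_{\Ba^\sigma_p}\lesssim\lb\xi\rb^\sigma$ for all $\sigma\in\R$. Hence $(f_N,g_N)\to0$ in $\bB^s_p$ if $s<0$.

\emph{The third iterate.} Let $\Phi(t,x):=\phi(t)\varphi(x)$. By \eqref{eq:parax},
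\[
\iint A_3(f_N,g_N)\,\Box\Phi=\pm\iint w_N^3\Phi\longrightarrow\pm\int\phi(t)\,\E[F^\sharp(t)^3]\,dt .
\]
So \eqref{eq:unbounded} follows from \eqref{eq:datanorm} and Proposition \ref{prop:model}.

\emph{The nonlinear solution.} Put $V_F(t):=\int_0^t(t-t')\E[F^\sharp(t')^3]\,dt'$. Then $\int\phi''V_F$ is the quantity in Proposition \ref{prop:model}. By homogeneity, there are admissible $F$ with $\|V_F\|_{C[0,T]}=1/4$ and with $\|F\|_{L^\infty}$ as small as we like. Fix such an $F$ with $\E[F^2]\leq1/12$, and consider
\[
U(t)=\pm V_F(t)\pm\int_0^t(t-t')\big(U(t')^3+3\E[F^2]U(t')\big)\,dt' .
\]
On the ball of radius $1/2$ in $C([0,T],\R)$, the integral term has norm at most $1/8$ and Lipschitz constant at most $1/2$. So there is a solution $U$, and $\|U\|_{C[0,T]}\geq1/8$.

Let $z_N:=w_N+U$. The function $z_N^3$ is a sum of a fixed number of spatial Fourier modes, with coefficients bounded uniformly in $t$ and $N$. The nonzero modes have frequency at least $N$, so they contribute $O(1/N)$ to $\I(z_N^3)$. Since $\E[F^\sharp]=0$ and $\E[(F^\sharp)^2]=\E[F^2]$, the zero mode is
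\[
U^3+3\E[F^2]U+\E[(F^\sharp)^3]+o(1).
\]
Therefore $z_N=w_N\pm\I(z_N^3)+o(1)$ uniformly on $[0,T]\times\R^2$.

Suppose that the smooth solution $u_N$ with data $(f_N,g_N)$ exists on $[0,T]$. It is real, and $u_N=w_N\pm\I(u_N^3)$ on $\Gamma$. The kernel of $\sin(t|D|)/|D|$ is supported in $\{|x|\leq t\}$ and has $L^1$ norm $t$. So $d_N(t):=\sup_{|x|\leq10-t}|u_N-z_N|(t,x)$ satisfies
\[
d_N(t)\leq o(1)+C_F\int_0^t\big(d_N(t')+d_N(t')^3\big)\,dt' .
\]
Gr\"onwall's inequality and a continuity argument give $\sup_td_N(t)=o(1)$. Since $\int w_N(t)\varphi\,dx\to0$ uniformly in $t$, we conclude that
\[
\sup_{0\leq t\leq T}\Big|\int u_N(t,x)\varphi(x)\,dx\Big|=\|U\|_{C[0,T]}+o(1)\geq\frac1{10}
\]
for large $N$. Together with \eqref{eq:datanorm}, this proves Theorem \ref{thm:ill}(1).
\end{proof}

\subsection{The Lorentz threshold}

\begin{proposition}\label{prop:Lorentz}
Let $\bX$ be as in Theorem \ref{thm:ill}(2). Then \eqref{eq:unbounded} holds with $m=9$, for either sign in \eqref{eq:NLW}. The conclusion of Theorem \ref{thm:ill}(2) holds as well.
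\end{proposition}

\begin{proof}
We may assume that $s=s_p$.

\emph{The data.} Choose $0\leq h\in\mathcal S(\R)$ with $h\geq1$ on $[-3,3]$ and $\supp\widehat h\subseteq[-1,1]$. Choose $0\leq\chi\in C_c^\infty((-1,1))$ with $\int\chi=1$. For large $N$, consider the nonnegative free wave
\[
w_N(t,x):=N\int h\big(N(x_1\cos\vartheta+x_2\sin\vartheta-t)\big)\chi(N^{1/2}\vartheta)\,d\vartheta .
\]
At $\xi=\rho(\cos\vartheta,\sin\vartheta)$, with $\rho\in\R$ and $|\vartheta|<\pi/2$, its spatial Fourier transform is
\[
2\pi|\rho|^{-1}e^{-it\rho}\,\widehat h(\rho/N)\chi(N^{1/2}\vartheta).
\]
Let $M=2^k$ with $k\geq1$. Then $P_kw_N=0$ unless $M\leq2N$. In that case, the Fourier transform of $P_kw_N(0)$ is $M^{-1}$ times a sum of two bump functions adapted to $M\times MN^{-1/2}$ rectangles. Hence
\[
M^{s_p}\|P_kw_N(0)\|_{L^p}\lesssim M^{s_p-1}(M^2N^{-1/2})^{1-1/p}=(M/N)^{\frac12-\frac1{2p}}.
\]
The same bound holds for $M^{s_p-1}\|P_k\partial_tw_N(0)\|_{L^p}$. The rectangles meet only $O(1)$ of the sets $\supp\chi^{k'}_\nu$. By summing over $k$, we see that $(1-P_0)w_N[0]$ is bounded in both $\bW^{s_p,p}$ and $\bB^{s_p}_p$. Moreover, $P_0w_N[0]$ and each of its derivatives is bounded uniformly in $N$. By \eqref{eq:cut}, the data $(f_N,g_N):=\zeta w_N[0]$ are bounded in $\bX$.

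\emph{A logarithmic divergence.} The argument of $h$ lies in $[-3,3]$ on the set
\[
\Sigma_N:=\{(t',y):0\leq t'\leq T/4,\ |y_1-t'|\leq N^{-1},\ |y_2|\leq N^{-1/2}\}.
\]
So $w_N\geq N^{1/2}$ there, and $\iint_{\Sigma_N}w_N^3\geq T$. Put
\[
v_N(t,x):=\I(w_N^3)(t,x)=\frac1{2\pi}\int_0^t\int_{|x-y|<t-t'}\frac{w_N(t',y)^3}{\sqrt{(t-t')^2-|x-y|^2}}\,dy\,dt' .
\]
Write $\delta:=t-x_1$, and let $\Omega_N$ consist of the points $(t,x)$ with
\[
\frac T2\leq t\leq\frac{3T}4,\qquad\frac{64}{TN}\leq\delta\leq\frac T8,\qquad|x_2|\leq\frac18(T\delta)^{1/2}.
\]
For $(t,x)\in\Omega_N$ and $(t',y)\in\Sigma_N$ one has
\[
(t-t')-(x_1-y_1)\in[\delta/2,2\delta],\qquad(t-t')+(x_1-y_1)\in[T/4,2T],
\]
and $(x_2-y_2)^2\leq T\delta/16$. Thus $0<(t-t')^2-|x-y|^2\leq4T\delta$. It follows that $v_N\gtrsim_T\delta^{-1/2}$ on $\Omega_N$, and for large $N$
\begin{equation}\label{eq:log}
\iint_{\Omega_N}v_N^3\gtrsim_T\int_{64/(TN)}^{T/8}\frac{d\delta}{\delta}\gtrsim_T\log N .
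\end{equation}
Fix a smooth $\Phi\geq0$, compactly supported in the interior of $\Gamma$, with $\Phi=1$ on the set $[T/2,3T/4]\times B(0,2)\supseteq\Omega_N$.

\emph{The ninth iterate.} Changing the sign in \eqref{eq:NLW} leaves $A_9$ unchanged, so we take the plus sign. Then all iterates $A_m=A_m(f_N,g_N)$ are nonnegative on $\Gamma$, and $A_3=v_N$ there. Hence $\Box A_9\geq v_N^3$ on $\Gamma$, and \eqref{eq:log} gives $\iint A_9\,\Box\Phi\gtrsim_T\log N$. This proves \eqref{eq:unbounded}.

\emph{Blow-up.} Let $\mu:=(\log N)^{-1/10}$, so that $\mu(f_N,g_N)\to0$ in $\bX$. Suppose that the focusing equation has a smooth solution $u$ on $[0,T]$ with these data. It is real, and on $\Gamma$ it solves the linear equation $u=\mu w_N+\I(Vu)$ with the bounded potential $V=u^2\geq0$. The Neumann series of this Volterra equation converges and has nonnegative terms. So $u\geq\mu w_N\geq0$ on $\Gamma$, and therefore $u\geq\mu^3v_N$ there. By \eqref{eq:log},
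\[
\iint u^3\Phi^3\gtrsim_T\mu^9\log N=(\log N)^{1/10}.
\]
On the other hand, $|\Box(\Phi^3)|\lesssim_T\Phi$, so the test function argument of \cite{MP} gives
\[
\iint u^3\Phi^3=\iint u\,\Box(\Phi^3)\lesssim_T\iint u\Phi\lesssim_T\Big(\iint u^3\Phi^3\Big)^{1/3}.
\]
These two bounds are incompatible for large $N$.
\end{proof}

Propositions \ref{prop:zero} and \ref{prop:Lorentz} cover every pair $(s,p)$ excluded in Theorem \ref{thm:main}. This completes the proofs of Theorems \ref{thm:main} and \ref{thm:ill}.

\end{document}
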